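\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{quest}{Question}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\de}{{\mathfrak d}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
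\newcommand{\CSS}{{\sf CSS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hot}{\operatorname{ht}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\newcommand{\esi}{\varepsilon}
\newcommand{\lb}{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Polynomiality and flatness for degenerated isotropy representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of commuting involutions of a semisimple Lie algebra gives rise to a degeneration $(K:V)$ of the isotropy representation of a symmetric space. We determine exactly when the algebra $\bbk[V]^K$ is polynomial, and prove that $\bbk[V]$ is then always a free $\bbk[V]^K$-module. This answers two questions of Panyushev. There are fourteen indecomposable exceptions, ten of them for simple Lie algebras. We also obtain a restriction theorem for $\bbk[V]^K$ that holds for every pair of commuting involutions.
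\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Let $G$ be a connected semisimple group over an algebraically closed field $\bbk$ of characteristic zero, with Lie algebra $\g$. Commuting involutions $\sigma_1,\sigma_2$ define the \emph{quaternionic decomposition} $\g=\bigoplus_{i,j=0,1}\g_{ij}$, where $\sigma_1=(-1)^i$ and $\sigma_2=(-1)^j$ on $\g_{ij}$. We use the notation of Panyushev \cite{P13}: $\sigma_3=\sigma_1\sigma_2$, $\g_{i\star}=\g_{i0}\oplus\g_{i1}$, capital letters denote connected subgroups, and \CSS\ stands for `Cartan subspace'. The isotropy representation $(G_{0\star}:\g_{1\star})$ degenerates to the representation of $K=G_{00}\ltimes N_{01}$ in $V=\g_{10}\oplus\g_{11}$. Here $N_{01}$ is the vector group of $\g_{01}$, and
\[
 \exp(z){\cdot}(x,y)=(x,\,y+[z,x])\qquad (z\in\g_{01},\ x\in\g_{10},\ y\in\g_{11}).
\]
Renumbering the involutions gives the other five \emph{degenerated isotropy representations}. Put
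\[
 A=\bbk[V]^K,\qquad R=\bbk[\g_{1\star}]^{G_{0\star}},\qquad S=\bbk[\g_{10}]^{G_{00}} .
\]
The algebras $R$ and $S$ are polynomial, say in $m$ and $r$ variables, and we set $k=m-r$. For $F\in R$, the \emph{initial component} $F^\bullet$ is the component of $F$ of lowest degree in $y$. It belongs to $A$.

In \cite[Theorem 4.5]{P13} it is shown that if $k=0$, then $A=S$ and $\bbk[V]$ is free over $A$. The main result on polynomiality, \cite[Theorem 5.4]{P13}, has two hypotheses: $\g_{10}$ contains $G_{0\star}$-regular semisimple elements, and certain differentials are independent at a regular nilpotent element of $\g_{10}$. Questions 1 and 2 in \cite[\S6]{P13} ask when $A$ is polynomial and when $\bbk[V]$ is free over $A$.

More is known if $\g=\h\oplus\h$. If $\sigma_1$ permutes the summands and $\sigma_2$ (resp.\ $\sigma_3$) equals $(\sigma,\sigma)$, then $V$ is the adjoint (resp.\ coadjoint) module of the $\BZ_2$-contraction of $\h$ defined by $\sigma$. Both questions are settled in \cite{P07a} for the adjoint module. For the coadjoint module, freeness is proved in \cite{P07b} if the $(-1)$-eigenspace of $\sigma$ contains regular nilpotent elements, and polynomiality is decided by the following theorem of Panyushev and Yakimova \cite{P07b,Y14,Y17}:
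\begin{itemize}
\item[(PY)] \emph{For $\h$ simple, the coadjoint invariants of the $\BZ_2$-contraction form a polynomial algebra if and only if $\sigma$ is not of type {\sf E\,III}, {\sf E\,IV}, {\sf E\,VII}, {\sf E\,IX}.}
\end{itemize}

In this article we answer both questions for all quaternionic decompositions. Let $\ce\subset\g_{10}$ be a \CSS, and let $\de\supset\ce$ be a $\sigma_2$-stable \CSS\ of $\g_{1\star}$. Let $\Phi$ be the root system of $\g$ relative to $\de$, and $\Phi_0=\{\beta\in\Phi\mid\beta|_\ce=0\}$. An indecomposable quaternionic decomposition is called \emph{bad} if $(\Phi,\Phi_0)$ occurs in Table~\ref{tab:bad}. The third column lists the bad decompositions of simple Lie algebras, by the Cartan labels {\sf E\,I}--{\sf E\,IX} of the three involutions. The last column lists the other bad decompositions, which are coadjoint.

\begin{table}[ht]
\caption{The bad decompositions}\label{tab:bad}
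\begin{tabular}{c|c|l|c}
$(\Phi,\Phi_0)$ & $r$ & $(\sigma_1,\sigma_2,\sigma_3)$ for $\g$ simple & $\sigma$\\ \hline
$(\GR E6,\GR A3)$ & 2 & (I,\,I,\,III) & III\\
$(\GR E6,\GR D4)$ & 2 & (I,\,II,\,IV) & IV\\
$(\GR E7,\GR D4)$ & 3 & (V,\,V,\,VII), (V,\,VI,\,VII) & VII\\
$(\GR E8,\GR D4)$ & 4 & (VIII,\,VIII,\,IX), (VIII,\,IX,\,IX) & IX\\
$(\GR F4,\GR B2)$ & 2 & (II,\,II,\,III), (II,\,III,\,III), (VI,\,V,\,VII), (VI,\,VII,\,VII) & --
\end{tabular}
\end{table}

\begin{main}
For any quaternionic decomposition, the following are equivalent:
\begin{itemize}
\item[\sf (i)] $\bbk[V]^K$ is a polynomial algebra;
\item[\sf (ii)] $\bbk[V]$ is a free $\bbk[V]^K$-module;
\item[\sf (iii)] $R$ has basic invariants $F_1,\dots,F_m$ such that $F_1^\bullet,\dots,F_m^\bullet$ is a regular sequence in $\bbk[V]$;
\item[\sf (iv)] the restriction of $R$ to $\g_{10}$ is a polynomial algebra;
\item[\sf (v)] no indecomposable summand is bad.
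\end{itemize}
In this case exactly $k$ of the $F_i$, say $F_1,\dots,F_k$, vanish on $\g_{10}$, and $\bbk[V]^K$ is freely generated by $F_1^\bullet,\dots,F_k^\bullet$ and the basic invariants of $S$.
\end{main}

The first hypothesis of \cite[Theorem 5.4]{P13} means that $\Phi_0=\varnothing$, and we show that it implies the second one (Corollary~\ref{cor:old}). Theorem~\ref{thm:res} describes the restriction of $A$ to $\de$ for every decomposition, bad or not. The last row of Table~\ref{tab:bad} has no coadjoint counterpart; there $A$ is the algebra of functions on an explicit singular hypersurface (Theorem~\ref{thm:F4}).

Most of the work goes into (v)$\Rightarrow$(iii). In Section~\ref{sect2} we pass to a subalgebra on which $\sigma_1$ has maximal rank or nearly so. This is an equivariant form of a construction of Kostant and Rallis \cite{KR}. In Sections~\ref{sect3} and \ref{sect4} we estimate the null-cone over each nilpotent orbit in $\g_{10}$, a method taken from \cite{P07a,P07b}. Of (PY) we use only the negative half, and only for the first four rows of Table~\ref{tab:bad}.

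\section{Generalities on Cartan subspaces and initial components}\label{sect1}

\noindent
Our assertions are insensitive to extensions of $\bbk$, so we take $\bbk=\mathbb C$. In order to include Levi subalgebras, we allow $\g$ to be reductive and the $\sigma_i$ to be trivial. The invariant form is denoted by $\kappa$. Standard facts on isotropy representations are taken from \cite{KR}.

Write $\de=\ce\oplus\ah$ with $\ah\subset\g_{11}$, so that $\dim\ce=r$ and $\dim\ah=k$. We need three results of \cite{P13} (Theorem 4.10 and its proof, Proposition 4.13, and Theorem 3.3):
\begin{itemize}
\item[(P1)] $K{\cdot}\de$ is dense in $V$;
\item[(P2)] $F^\bullet\in A$ for $F\in R$;
\item[(P3)] if $\sigma_1$ has maximal rank, then $\ce$ is a \CSS\ of $\g_{10}\oplus\g_{01}$.
\end{itemize}
By (P1), we may regard $A$ as a subalgebra of $\bbk[\de]$. By (P1) and (P2), the order of vanishing of $F\in R$ along $\g_{10}$ equals that of $F|_\de$ along $\ce$. We call it the \emph{order} of $F$. For $f\in\bbk[\de]$, let $f^\bullet$ be the component of lowest degree with respect to $\ah$. For a subalgebra $C\subset\bbk[\de]$, let $\gr C$ be the span of all $f^\bullet$, $f\in C$.

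Let $W$ and $W_0$ be the Weyl groups of $\Phi$ and $\Phi_0$; thus $R=\bbk[\de]^W$. Let $\bar\Gamma$ be the normaliser of $\ce$ in $W$, and let $\Gamma$ be the group induced on $\de$ by its normaliser in $G_{00}$. Finally, $\Sigma$ is the set of nonzero restrictions of roots to $\ce$. Part (ii) of the next lemma is due to Rossmann \cite{Ro}.

\begin{lm}\label{lm:roots}
{\sf (i)} If $\beta\in\Phi_0$, then $\sigma_3$ is the identity on $\g_\beta$.

{\sf (ii)} For $\alpha\in\Sigma$, the orthogonal reflection $s_\alpha$ of $\ce$ is induced by an element of $\bar\Gamma$.

{\sf (iii)} If $w\in W$ and $x\in\ce\cap w\ce$, then $w\ce=w'\ce$ for some $w'$ in the stabiliser $W_x$. In particular, $W$-conjugate points of $\ce$ are $\bar\Gamma$-conjugate.
\end{lm}
\begin{proof}
(i) The space $\g_\beta$ is $\sigma_3$-stable. If $X\in\g_\beta$ and $\sigma_3X=-X$, then $X-\sigma_1X$ lies in $\g_{10}$ and commutes with $\ce$. Hence it lies in $\ce$, and $X=0$.

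(ii) The form $\kappa(X,\sigma_1Y)$ is non-degenerate and $\sigma_2$-invariant on the $\alpha$-weight space of $\ce$. Let $X$ be a non-isotropic eigenvector of $\sigma_2$ in this space. Then $[X,\sigma_1X]\in\ce$, and $X,\sigma_1X$ generate a copy of $\sll_2$. The exponential of a suitable multiple of $X+\sigma_1X$ lies in $G_{0\star}$ and induces $s_\alpha$. Multiplying it by an element of $G_{0\star}$ that centralises $\ce$, we make it normalise $\de$.

(iii) Choose a real point $x'\in\ce\cap w\ce$ with $W_{x'}\subset W_x$. Order the roots lexicographically, with the coordinates of $\ce$ first. By (ii), each real point of $\ce$ is $\bar\Gamma$-conjugate to a $\Phi$-dominant one. Hence $x'=\gamma w^{-1}x'$ for some $\gamma\in\bar\Gamma$, and we take $w'=w\gamma^{-1}$.
\end{proof}

By (i), the reflections of $W_0$ are realised in $G_{00}$, so $W_0\subset\Gamma\subset\bar\Gamma$. Since $\ah$ is a \CSS\ for the centraliser of $\ce$ in $\g^{\sigma_3}$, the group $\Gamma/W_0$ is the whole little Weyl group of $(G_{00}:\g_{10})$. Thus $S=\bbk[\ce]^\Gamma$ and $A\subset\bbk[\de]^\Gamma$. Put
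\[
 \ca=\bbk[\ce]\cdot\gr R,\qquad \ca^x=\bbk[\ce]\cdot\gr\bbk[\de]^{W_x}\quad(x\in\ce).
\]

\begin{lm}\label{lm:local}
The $\bbk[\ce]$-modules $\ca\subset\ca^x$ have the same localisation at $x$.
\end{lm}
\begin{proof}
Let $f\in\bbk[\de]^{W_x}$ have order $d$, and let $M>d$. Choose $\psi\in\bbk[\de]^{W_x}$ with $\psi(x)=1$ that vanishes to order $M$ at the points of $Wx\setminus\{x\}$ and along all $w\ce$ not containing $x$. By Lemma~\ref{lm:roots}(iii), $\psi f$ vanishes to order at least $d$ along every $w\ce$. So $F=\sum_{w\in W/W_x}w(\psi f)\in R$ has order at least $d$. Its component of degree $d$ is congruent to $\psi|_\ce\, f^\bullet$ modulo the $(M-d)$-th power of the ideal of $x$ in $\bbk[\ce]$. Now let $M\to\infty$, and apply Krull's intersection theorem in the finitely generated module $\bbk[\ce]\otimes \mathrm{Sym}^d\ah^*$.
\end{proof}

\section{Flat decompositions and reduction to maximal rank}\label{sect2}

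\begin{df}
A quaternionic decomposition is \emph{flat} if it satisfies condition (iii) of the Main Theorem.
\end{df}

If the initial components of some basic invariants are algebraically independent, then they generate $\gr R$. So, for a flat decomposition, any such system satisfies (iii). Adding or removing a centre does not affect flatness.

\begin{prop}\label{prop:flat}
A flat decomposition satisfies conditions {\sf (i), (ii), (iv)} and the last assertion of the Main Theorem. The orders of $F_1,\dots,F_k$ are the degrees of $W_0$ acting on $\ah$.
\end{prop}
\begin{proof}
The $F_i$ of order $0$ are algebraically independent on $\ce$, and they generate $R|_\ce$, over which $\bbk[\ce]$ is finite. So there are $r$ of them, and (iv) holds. They have the same zeros in $\g_{10}$ as the basic invariants of $S$. Therefore the latter, together with $F_1^\bullet,\dots,F_k^\bullet$, form a regular sequence, and $\bbk[V]$ is free over the polynomial algebra $A'=S[F_1^\bullet,\dots,F_k^\bullet]\subset A$.

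Lemma~\ref{lm:local} for generic $x$ gives
$\bbk(\ce)\otimes\bbk[\ah]^{W_0}=\bbk(\ce)[F_1^\bullet,\dots,F_k^\bullet]$, which proves the claim on the orders. It also shows that any $f\in A$ is a polynomial in $F^\bullet_1,\dots,F^\bullet_k$ with uniquely determined coefficients in $\bbk(\ce)$. These coefficients are $\Gamma$-invariant. Hence $f$ lies in the fraction field of $A'$, and $f\in A'$ by faithful flatness.
\end{proof}

The aim of this section and the next two is the following result.

\begin{thm}\label{thm:flat}
An indecomposable quaternionic decomposition is flat unless it is bad.
\end{thm}

The cases $r=0$ and $k=0$ are trivial, so we assume $r,k>0$. We often use the fact that the codimension of the zero set of homogeneous polynomials cannot increase if we restrict them to a subspace, or replace them by their lowest terms with respect to some weights. In particular:
\begin{equation}\label{eq:sub}
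\parbox{0.85\textwidth}{\it $\g$ is flat if it has a flat graded reductive subalgebra that contains $\de$ and has the same little Weyl group $W$.}
\end{equation}

\subsection{Subalgebras of maximal rank}
Let $\g$ be semisimple, and let $\Psi\subset\Phi$ be a reduced $\sigma_2$-stable root system of rank $m$, not necessarily closed in $\Phi$. The lexicographic order gives a base $\Delta$ of $\Psi$ such that $\Delta_0=\Delta\cap\Phi_0$ is a base of $\Psi_0=\Psi\cap\Phi_0$. The roots in $\Delta\setminus\Delta_0$ are called \emph{white}. Let $w_0$ be the longest element of the Weyl group of $\Psi_0$, and $2\rho_0^\vee$ the sum of the positive coroots of $\Psi_0$. The involution $w_0\sigma_2$ permutes $\Delta$.

\begin{lm}\label{lm:split}
Suppose that no difference of two elements of $\Delta$ lies in $\Phi$. Suppose also that, for each white root $\beta$ fixed by $w_0\sigma_2$, either $\langle\beta,2\rho_0^\vee\rangle$ is even or $\dim\g_\beta$ is odd. Then $\g$ has a graded semisimple subalgebra $\g'$ with Cartan subalgebra $\de$ and root system $\Psi$.
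\end{lm}
\begin{proof}
Any $E_\beta\in\g_\beta$ that is non-isotropic for $\kappa(X,\sigma_1Y)$ can be scaled so that $(E_\beta,\beta^\vee,-\sigma_1E_\beta)$ is an $\sll_2$-triple. Choose such vectors for all $\beta\in\Delta$. The first hypothesis gives
\begin{equation}\label{eq:serre}
 [E_\beta,\sigma_1E_\gamma]=0\qquad(\beta\ne\gamma).
\end{equation}
By Serre's theorem, these triples generate a $\sigma_1$-stable subalgebra $\g'$ with root system $\Psi$. We have to make it $\sigma_2$-stable.

Choose the $E_\beta$ with $\beta\in\Delta_0$ first. By Lemma~\ref{lm:roots}(i), their triples generate a graded subalgebra. Let $n$ be the Tits representative of $w_0$, which is a product of elements $\exp\frac\pi2(E_\beta+\sigma_1E_\beta)\in G_{00}$. Then $n^2$ acts on each $\g_\beta$ as $(-1)^{\langle\beta,2\rho_0^\vee\rangle}$, see \cite[\S5]{AV}. The automorphism $\tau=\Ad(n)\sigma_2$ commutes with $\sigma_1$, preserves that subalgebra, and satisfies $\tau^2=\Ad(n^2)$.

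If $\beta$ is white and $\tau\beta\ne\beta$, we take $E_{\tau\beta}=\tau E_\beta$. If $\tau\beta=\beta$, then $\tau^2=1$ on $\g_\beta$, because an orthogonal operator with square $-1$ exists only in even dimension. So we can take for $E_\beta$ a non-isotropic eigenvector of $\tau$. Now $\g'$ is stable under $\tau$ and $n$, and hence under $\sigma_2$.
\end{proof}

A decomposition of $\so_n$ is of \emph{block type} if $\sigma_1$ and $\sigma_2$ are induced by commuting orthogonal involutions of $\bbk^n$.

\begin{prop}\label{prop:red}
It suffices to prove Theorem~\ref{thm:flat} in the following cases:
\begin{itemize}
\item[\sf (a)] $\g=\h\oplus\h$, $\sigma_2$ permutes the summands, and $\sigma_1=(\theta,\theta)$ has maximal rank;
\item[\sf (b)] $\g$ is simple and $\sigma_1$ has maximal rank;
\item[\sf (c)] the decomposition is of block type;
\item[\sf (d)] $\g=\so_{4p+2}$, $\g^{\sigma_1}=\so_{2p}\oplus\so_{2p+2}$, and $\g^{\sigma_2}\simeq\g^{\sigma_3}\simeq\gl_{2p+1}$.
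\end{itemize}
\end{prop}
\begin{proof}
Unless stated otherwise, $\Psi$ is the set of indivisible roots. If $\Phi_0=\varnothing$, then Lemma~\ref{lm:split} and \eqref{eq:sub} apply. This covers the adjoint case, and the case in which $\Phi$ has two components permuted by $\sigma_2$. In the coadjoint case, choose an involution $\theta$ of $\h$ of maximal rank that commutes with $\sigma$. By (P3), we can apply \eqref{eq:sub} to $\{(x,\theta x)\mid x\in\h\}$. So let $\g$ be simple and $\sigma_1$ not of maximal rank. Then $\Phi$ is of type $\mathbf A,\mathbf B,\mathbf C,\mathbf{BC}$ or $\GR F4$. We restrict the possible $\ce$ by Lemma~\ref{lm:roots}(ii); cf.\ Heck \cite{He}.

\emph{Type} $\mathbf A$. If $\sigma_2|_\de$ is a permutation of the coordinates, then it has no fixed coordinate, since otherwise some $s_\alpha$ is not induced by a permutation. Then $\langle\beta,2\rho_0^\vee\rangle=-2$ for all white $\beta$. If $-\sigma_2|_\de$ is a permutation, then $w_0\sigma_2$ reverses the diagram, and it fixes a white root only if $\Phi_0=\varnothing$. In both cases Lemma~\ref{lm:split} applies.

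\emph{Types} $\mathbf B,\mathbf C,\mathbf{BC}$. Here $\sigma_2|_\de$ is a signed permutation. For the same reason as above, $\ce$ is $W$-conjugate to either
\[
 \{(c_1,\dots,c_r,0,\dots,0)\}\quad\text{or}\quad\{(c_1,c_1,\dots,c_r,c_r,0,\dots,0)\}.
\]
In the first case, if $\Phi\supset\GR Bm$, we take $\Psi=\GR Bm$; all coordinates of $2\rho_0^\vee$ are even. In the second case, if $\Phi\supset\GR Cm$, we take $\Psi=\GR Cm$; all coordinates of $2\rho^\vee_0$ are odd. In both cases Lemma~\ref{lm:split} applies. Two possibilities remain.

\textbullet\ Let $\Phi=\GR Cm$, with $\ce$ of the first kind. Take $\Psi=\GR Dm$. All coordinates of $2\rho_0^\vee$ are even, so we only have to arrange \eqref{eq:serre} for the roots $\esi_{m-1}\pm\esi_m$. For any $E\in\g_{\esi_r-\esi_{r+1}}$, the element $[E,\sigma_3E]\in\g_{-2\esi_{r+1}}$ is negated by $\sigma_3$, so it is zero by Lemma~\ref{lm:roots}(i). Thus the pair $(E,\sigma_2E)$ satisfies \eqref{eq:serre}. If $k=1$, this is the pair chosen in the proof of Lemma~\ref{lm:split}. If $k\ge2$, both roots are in $\Delta_0$, and we move this pair to them by the normaliser of $\de$ in $G_{0\star}$. We obtain $\g'\simeq\so_{2m}$, which falls under (a) or (b). The basic invariants of $W$ are the elementary symmetric functions in the $\esi_i^2$. Replacing the last one by its square root gives basic invariants for $\g'$ with algebraically independent initial components. So flatness of $\g'$ implies that of $\g$.

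\textbullet\ Let $\Phi=\GR Bm$ with $m\ge3$. Then $\g^{\sigma_1}=\so_m\oplus\so_{m'}$ with $m'>m$, and $\sigma_2=\Ad(g)$ with $g\in O_m\times O_{m'}$ and $g^2=\pm1$. If $g^2=1$, we are in case (c). If $g^2=-1$, then $m$ and $m'$ are even. We replace $\bbk^{m'}$ by a non-degenerate $g$-stable subspace of dimension $m+2$, and \eqref{eq:sub} leads to (d).

\emph{Type} $\GR F4$. Here $\sigma_2|_\de=w_0$. If $\Phi_0$ is a product of copies of $\GR A1$, then for some white $\beta$ the component of $\Delta_0\cup\{\beta\}$ containing $\beta$ is of type $\GR A2$. This contradicts Lemma~\ref{lm:roots}(ii), because a fundamental weight of $\GR A2$ is not conjugate to its negative. If $\Phi_0=\GR B3$, the white root has $\langle\beta,2\rho_0^\vee\rangle=-6$. If $\Phi_0=\GR C3$, the white root is long and so has multiplicity $1$. The only other possibility is $\Phi_0=\GR B2$, which is bad.
\end{proof}

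We can now verify Table~\ref{tab:bad}. If $\Phi$ is of type $\mathbf E$ and $\Phi_0\ne\varnothing$, then we are in case (b) or in the coadjoint case. By (P3), $\Phi_0$ is then given by the Satake diagram of $\sigma_3$ or $\sigma$. If $\Phi=\GR F4$, the proof above shows that $\Phi_0=\GR B2$ exactly when the symmetric pair $(\g^{\sigma_2},\g_{00})$ has rank $2$. The corresponding triples are read off from Kollross's classification \cite[Table 1]{Kol}.

\subsection{A criterion for flatness}
Put $\es=\g^{\sigma_2}$ and $\m=\g_{01}\oplus\g_{11}$, and let $\cN$ be the nilpotent cone of $\g_{10}$. Let $F_1,\dots,F_m$ be basic invariants such that $F_i$ has order at least $d_i>0$ for $i\le k$. For $e\in\cN$, let $\hot(e)$ be the codimension in $\g_{11}$ of the zero set of the polynomials
\begin{equation}\label{eq:eqs}
 y\mapsto [t^{d_i}]\,F_i(e+ty),\qquad i=1,\dots,k,
\end{equation}
where $[t^d]$ denotes the coefficient of $t^d$. The codimension of $G_{00}{\cdot}e$ in $\cN$ is
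$\cod(e)=\frac12(\dim\es^e-\dim\es^\ce)$. The remaining $r$ invariants cut out $\cN$ in $\g_{10}$, and $\cN$ consists of finitely many orbits. So the decomposition is flat provided that
\begin{equation}\label{eq:crit}
 k-\hot(e)\le\cod(e)\quad\text{for all } e\in\cN .
\end{equation}

In cases (b) and (d), $\ce$ is a \CSS\ of $\g_{10}\oplus\g_{01}$. Our $F_i$ will be $G$-invariants of $\g$ that vanish to order $d_i$ along $\ce$ in a Cartan subalgebra containing $\de$. By (P1) and (P2) for the coadjoint module, they vanish to order $d_i$ along $\g_{10}\oplus\g_{01}$. Hence we may let $y$ run over $\m$ in \eqref{eq:eqs}, as the result does not depend on the $\g_{01}$-component of $y$. In particular, $\hot(e)$ depends only on the adjoint orbit of $e$ in $\es$.

\subsection{Case (a)}
This case is due to Panyushev \cite[\S10]{P07a}; we include a short argument. Let $f_1,\dots,f_l$ be basic invariants of $\h$. We take the invariants $f_i(v)\pm f_i(v')$ on $\h\oplus\h$. Then $k=l$, $\hot(e)$ is the rank of the differentials $(df_i)_e$, and $\cod(e)=j:=\frac12(\dim\h^e-l)$.

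Let $\pi$ be the Poisson tensor of $\h^*\simeq\h$. Kostant's identity \cite[\S2]{Y14} identifies $df_1\wedge\dots\wedge df_l$ with $\bigwedge^{(\dim\h-l)/2}\pi$. The former vanishes at $e$ to order at least $l-\hot(e)$. The index of $\h^e$ is $l$ (Elashvili's conjecture, see \cite{CM} for the proof). So for generic $y$ the form $\pi(y)$ has rank $2j$ on $\ker\pi(e)=\h^e$, and the latter tensor vanishes at $e$ to order exactly $j$. This gives \eqref{eq:crit}.

\section{The classical Lie algebras}\label{sect3}

\noindent
We give the $(\mu,\nu)$-entry of a matrix the weight $(\mu+\nu)^2$. Consider the products of $j$ entries lying in distinct rows and columns, with the first $i$ rows (or the first $i$ columns) forbidden. By convexity, there is a unique such product of lowest weight, and it lies on the \emph{antidiagonal} $\mu+\nu=i+j+1$.

\subsection{Block type}
Here $\g_{1\star}$ consists of the $m\times m'$ matrices
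$\left(\begin{smallmatrix}X_1&Y\\Y'&X_2\end{smallmatrix}\right)$, $m\le m'$, where $X_i$ has size $m_i\times n_i$. The subspace $\g_{10}$ is given by $Y=Y'=0$. Since $k>0$, we may assume that $m_1>n_1$ and $m_2<n_2$. Then $r=n_1+m_2$ and $k=m_1-n_1\le n_2-m_2$. The basic invariants are the sums $H_i$ of the squares of all minors of size $i$. (If $m=m'$, then $H_m$ is the square of a basic invariant, which does not affect zero sets.)

The polynomials $H_1^\bullet,\dots,H_r^\bullet$ have the same zeros as $H_i(X_1)$, $i\le n_1$, together with $H_i(X_2)$, $i\le m_2$. The terms of a minor of size $r+j$ that have lowest degree in $(Y,Y')$ contain $j$ entries of $Y$, $n_1$ entries of $X_1$ and $m_2$ entries of $X_2$. Weight each of the blocks $X_1,X_2,Y$ as above, and multiply the weights of $Y$ by a large constant. The lowest term of $H_i(X_1)$ or $H_i(X_2)$ lies on the antidiagonal $\mu+\nu=i+1$. That of $H_{r+j}^\bullet$ lies on the antidiagonals $j+1$ of $Y$, $n_1+j+1$ of $X_1$, and $m_2+j+1$ of $X_2$. These $m$ monomials involve disjoint sets of variables, so the decomposition is flat.

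\subsection{The other cases}
By Berger's classification \cite{Be}, the remaining classical cases of (b) and (d) with $k>0$ are those of Table~\ref{tab:cl}. We have added a centre in type $\mathbf A$. In cases 0 and 5 we have $n=p+q$ with $p\le q$, and $\delta=q-p$. In cases 2--4 we put $p=\lfloor n/2\rfloor$ and $\delta=n-2p$, and in case 1 we put $\delta=0$. Case (d) is case 4 with $n$ odd.

An element $e\in\cN$ is described by a partition $\lb=(\lb_1\ge\dots\ge\lb_s)$ of $n$; in cases 1--3 the two components of $e$ have the same partition. Let $\ell=\lb_1$, let $o$ be the number of odd parts, and put
\begin{equation}\label{eq:b}
 b=\sum_i(i-1)\lb_i\ \ge\ n-\ell+\binom{s-1}2 .
\end{equation}
The last column follows from the standard formulae for dimensions of centralisers \cite{CMc}.

\begin{table}[ht]
\caption{The classical cases}\label{tab:cl}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
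 & $\g$ & $\es$ & $\g_{00}$ & $k$ & $\cod(e)$\\ \hline
0a & $\gl_n$ & $\so_n$ & $\so_p\oplus\so_q$ & $q$ & $\frac12\bigl(b-\binom\delta2-\frac{o-\delta}2\bigr)$\\
0b & $\gl_n$ & $\spp_n$ & $\gl_p$ \ $(p=q)$ & $q$ & $\frac12(b+\frac o2)$\\
1 & $\gl_{2n}$ & $\gl_n\oplus\gl_n$ & $\gl_n$ & $n$ & $2b$\\
2 & $\spp_{2n}$ & $\spp_n\oplus\spp_n$ & $\spp_n$ & $p$ & $b+\frac o2$\\
3 & $\so_{2n}$ & $\so_n\oplus\so_n$ & $\so_n$ & $n-p$ & $b-\lfloor \frac o2\rfloor$\\
4 & $\so_{2n}$ & $\gl_n$ & $\gl_p\oplus\gl_{n-p}$ & $p$ & $b$\\
5 & $\spp_{2n}$ & $\gl_n$ & $\gl_p\oplus\gl_q$ & $q$ & $b-\binom\delta2$
\end{tabular}
\end{table}

In cases 0 and 5, $e$ is an odd operator on a $\BZ_2$-graded space of dimension $(p,q)$. Hence $\ell\le2p+1$ and $s\ge\delta$. If $s=\delta$, then all parts are odd. In that event let $u$ be the number of parts greater than $1$, and put $u'=\max\{u,2\}$. Then
\begin{equation}\label{eq:tail}
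 b-\binom\delta2=\sum_i(i-1)(\lb_i-1)\ \ge\ (2p+1-\ell)+2(u'-2).
\end{equation}
Let $D$ be the diagonal matrix of size $\delta$ with $u$ zeros followed by ones. It represents the natural map $\ker e\to\operatorname{coker}e$.

Below, $\chi=\det(z-{\cdot}\,)$ is the characteristic polynomial in the defining representation of $\g$.

\subsection{Case 0}
Here $\m$ consists of the self-adjoint operators. Let $\chi_j$ be the coefficient of $z^{n-j}$ in $\chi$. The eigenvalues on $\ce$ are $\pm c_1,\dots,\pm c_p$ and $\delta$ zeros. So $\chi_j$ has order at least $1$ if $j$ is odd, and at least $j-2p$ if $j>2p$. These are our $F_1,\dots,F_k$. Among the equations \eqref{eq:eqs} are the independent linear forms $\tr(e^{2i}y)$ with $0\le2i<\ell$. Hence $\hot(e)\ge\lceil\ell/2\rceil$.

In case 0b, $2\cod(e)\ge n-\ell$, which gives \eqref{eq:crit}. In case 0a, $s\equiv\delta \pmod 2$. If $s\ge\delta+2$, then \eqref{eq:b} yields
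\[
 2\cod(e)\ge n-\ell+\binom{s-1}2-\binom\delta2-\frac{s-\delta}2\ge n-\ell+\delta-1=2q-\ell-1,
\]
which again gives \eqref{eq:crit}.

Let $s=\delta$. Choose generators $v_\mu$ of mutually orthogonal Jordan blocks such that $(e^jv_\mu,v_\mu)$ is $1$ for $j=\lb_\mu-1$ and $0$ otherwise. For a symmetric matrix $Y$, put
\[
 y=\sum_{\mu,\nu}Y_{\mu\nu}(v_\nu,{\cdot}\,)v_\mu+\sum_{j=1}^{(\ell-1)/2}\eta_j(e^jv_1,{\cdot}\,)e^jv_1 .
\]
The lowest homogeneous component of $\chi(e+ty)$ in $(z,t)$ is, up to sign, the determinant of the induced map $\ker e\to\operatorname{coker}e$, that is, $\det(zD-tY)$. So the equation coming from $\chi_{2p+j}$ is the sum of the principal minors of $Y$ of size $j$ that contain the first $u$ indices. For $u'\le j\le\delta$, its lowest term lies on the antidiagonal $j+1$. Give each $\eta_j$ the weight of $Y_{11}$. The lowest terms of the linear forms are then $\pm\eta_j$ and $Y_{11}$. All these monomials involve disjoint sets of variables, so
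$\hot(e)\ge\frac{\ell+1}2+\delta+1-u'$. By \eqref{eq:tail},
\[
 k-\hot(e)\le\tfrac12(2p+1-\ell)+u'-2\le\cod(e).
\]

\subsection{Cases 1--5}
The defining module is $E'\oplus E''$, where $\es$ preserves both $n$-dimensional summands. An element $y\in\m$ is a pair of maps $B:E''\to E'$ and $C:E'\to E''$. In cases 2 and 3, $C=-B^*$. In case 4 (resp.\ 5), $B$ and $C$ are skew-symmetric (resp.\ symmetric) forms.

On $\ce$, the polynomial $\chi$ is $z^{2\delta}$ times a square. On $\g$, write
\[
 \chi=z^{2\delta}P^2+Q,\qquad P\text{ monic of degree }n-\delta,\quad\deg Q<n+\delta .
\]
In cases 3 and 4 with $n$ even we require instead that $P(0)=\Pf$ and $\deg Q\le n$, so that $Q(0)=0$. The sign of the Pfaffian is chosen so that $Q$ vanishes on $\ce$. The coefficients of $P$ and $Q$ are basic invariants, with one proviso: in cases 3 and 4 with $n$ odd, $Q(0)=\pm\Pf^2$. In case 3 this does not affect zero sets, and in case 4 it is zero on $\g_{1\star}$ and is omitted.

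On a Cartan subalgebra, $P$ and $Q$ are even in the coordinates normal to $\ce$. So the coefficients of $Q$ have order at least $2$. For $j\le\delta$, the coefficient of $z^{2(\delta-j)}$ has order at least $2j$. We take the coefficients of $Q$ as $F_1,\dots,F_k$.

Since $P(e+ty)=z^{n-\delta}+O(t^2)$, the quadratic equations in \eqref{eq:eqs} are $[t^2z^i]\,\chi(e+ty)$. Here $0\le i<n$ in case 1. In the other cases $i$ is even and runs over
\[
 [0,2p-2]\ \text{ (case 2)},\quad [2-2\delta,2p]\ \text{ (case 3)},\quad [2,2p]\ \text{ (case 4)},\quad [2\delta-2,2q-2]\ \text{ (case 5)} .
\]
In cases 3 and 4 with $n$ even, one must subtract $2[t^2]\Pf(e+ty)$ from the equation with $i=n$. For $x=(x',x'')\in\es$ we have
\begin{equation}\label{eq:trace}
 [t^2]\,\chi(x+ty)=-\tr\bigl(\adj(z-x')\,B\,\adj(z-x'')\,C\bigr).
\end{equation}

Now let $B$ and $C$ be supported on a largest Jordan block of $e$ in each of $E'$ and $E''$. In cases 2 and 3 this block must be non-degenerate. If no such block exists, then $\ell\le n/2$, and \eqref{eq:b} gives $\cod(e)\ge k$, except possibly for $\lb=(p,p)$ in case 3 with $p$ even. There $\cod(e)=p=k$ as well.

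In a Jordan basis $v_0,\dots,v_{\ell-1}$ of the block, with $ev_j=v_{j+1}$, we have
\[
 \adj(z-e)\equiv v(z)\,\xi(z)\pmod{z^\ell},\qquad v(z)=\sum_j z^{\ell-1-j}v_j,\quad \xi(z)=\sum_j z^jv_j^* .
\]
Substituting this in \eqref{eq:trace}, we get
\[
 [t^2]\,\chi(e+ty)\equiv\pm z^{2(n-\ell)}\beta(z)\gamma(z)\pmod{z^{2n-\ell}},
\]
where $\beta=\xi'(Bv'')$ and $\gamma=\xi''(Cv')$. Modulo $z^\ell$, these polynomials are as follows.
\begin{itemize}
\item In case 1, $\beta$ and $\gamma$ are arbitrary.
\item In cases 2 and 3, $\beta$ is arbitrary and $\gamma(z)=\pm\beta(-z)$.
\item In cases 4 and 5, $\beta=\pm B(\xi(z),\xi(-z))$ and $\gamma=\pm C(v(z),v(-z))$. They are arbitrary odd polynomials in case 4, and arbitrary even ones in case 5.
\end{itemize}
The vanishing of the first $j$ coefficients of $\beta\gamma$ that are not identically zero prescribes the sum of the orders of $\beta$ and $\gamma$ at $z=0$. In every case this is a condition of codimension $j$.

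Leave aside case 4 with $\ell=n=2p$ for the moment. Then all the indices $i$ above are less than $2n-\ell$. The Pfaffian correction vanishes, since $e+ty$ is singular when $\ell<n$. Counting the equations that survive, we obtain
\begin{equation}\label{eq:loss}
 k-\hot(e)\le\begin{cases}2(n-\ell)&\text{in case 1},\\ n-\ell-1&\text{in case 3 with $n$ even},\\ n-\ell&\text{otherwise}.\end{cases}
\end{equation}
By \eqref{eq:b} and Table~\ref{tab:cl}, the right-hand side is at most $\cod(e)$. (In case 3, use that $o\le s$ and $s\equiv n\pmod 2$.) The only exception is case 5 with $s=\delta$. So two situations remain.

\smallskip
\textbullet\ \emph{Case 4 with $\ell=n=2p$.} Deform $e$ to the companion matrix $x\in\g_{10}$ of an even monic polynomial $g$ of degree $n$. Modulo $g$, the matrix $\adj(z-x)$ is the product of its first column and its last row. Also $P(x+ty)=g+O(t^2)$. So \eqref{eq:trace} gives $[t^2]Q\equiv\pm\beta_g\gamma_g\pmod g$, where $\beta_g,\gamma_g$ are odd and depend polynomially on $g$. Both sides are divisible by $z^2$. We may cancel $z^2$ if $g(0)\ne0$, and then for all $g$ by continuity. For $g=z^n$ we obtain
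$z^{-2}[t^2]Q\equiv\pm(\beta/z)(\gamma/z)\pmod{z^n}$. Hence $\hot(e)=p=k$.

\smallskip
\textbullet\ \emph{Case 5 with $s=\delta$.} The forms $B$ and $C$ induce symmetric matrices $\bar B,\bar C$ of size $\delta$, which map the kernel of $e$ in one summand to its cokernel in the other. Restrict to a subspace of $\m$ whose coordinates are the entries of $\bar B,\bar C$ and the coefficients of $\beta,\gamma$ of positive even degree less than $\ell$, the latter being supported on the first block. Note that $\beta(0)=\pm\bar B_{11}$ and $\gamma(0)=\pm\bar C_{11}$. Give all the coefficients of $\beta$ and $\gamma$ the weight of a $(1,1)$-entry. The lowest terms of the surviving quadratic equations, of which there are at least $\ell-p$, are still the coefficients of $\beta\gamma$.

The lowest homogeneous component of $\chi(e+ty)$ in $(z,t)$ is
$\pm\det\left(\begin{smallmatrix}zD&-t\bar B\\-t\bar C&zD\end{smallmatrix}\right)$. For $u'\le j\le\delta$, the lowest term of its coefficient of $t^{2j}$ is the product of the antidiagonals $j+1$ of $\bar B$ and $\bar C$. These monomials involve new and mutually disjoint sets of variables. So $\hot(e)\ge\ell-p+\delta+1-u'$, and by \eqref{eq:tail},
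\[
 k-\hot(e)\le(2p+1-\ell)+u'-2\le\cod(e).
\]

\section{The exceptional Lie algebras}\label{sect4}

\noindent
Let $\sigma_1$ have maximal rank, let $k>0$, and let the decomposition not be bad. Then $\sigma_3$ is of type {\sf E\,II}, {\sf E\,VI} or {\sf F\,II}, and the possible $\es$ are listed in \cite[Table 1]{Kol}. In this section $F_n$ is a basic invariant of degree $n$. Only the orbits with $\cod(e)<k$ need to be considered. For facts on nilpotent orbits we refer to \cite{CMc}.

Include $e$ in an $\sll_2$-triple $(e,h,f)$ in $\es$, and let $\g(i)$ be the $i$-eigenspace of $h$. The one-parameter group $t\mapsto t^2\Ad(t^{-h})$ fixes $e$. Hence, for $y_j\in\g(2-2j)$,
\begin{equation}\label{eq:kazh}
 F_n\Bigl(e+\sum_j t_jy_j\Bigr)\ \text{ contains only monomials }\ \prod_j t_j^{a_j}\ \text{ with }\ \sum_j ja_j=n .
\end{equation}
We use two sources of non-nilpotent elements. The first is Kostant's cyclic element \cite{Ko59}, a sum of root vectors for the extended Dynkin diagram of a simple subalgebra. The second is $e+f^{j-1}$ in some $\sll_N$, for $2\le j\le\lb_1$; here $\tr(e+f^{j-1})^j=j\tr(e^{j-1}f^{j-1})\ne0$.

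\subsection{Type {\sf E\,II}}
Here $k=2$, the invariants $F_5$ and $F_9$ have order $1$, and $\es$ is $\GR F4$ or $\spp_8$. Both invariants vanish on $\es$, so $\hot(e)$ is the rank of $(dF_5)_e,(dF_9)_e$.

If $\cod(e)=0$, then $e$ is regular in $\es$, and hence regular or subregular in $\g$. The two differentials are then independent, see \cite[Example 5.7]{P13}. If $\cod(e)=1$, then $e$ is subregular in $\es$. The triple (I,\,II,\,IV) shows that $\es$ contains a subalgebra $\spp_6$ lying in some $\sll_6\subset\g$. A regular nilpotent element $e'$ of this $\spp_6$ is in the closure of the orbit of $e$. Since $e'+f'^4$ is not nilpotent, \eqref{eq:kazh} gives $(dF_5)_{e'}\ne0$. Hence $(dF_5)_e\ne0$.

\subsection{Type {\sf E\,VI}}
Here $k=3$, and $F_{10},F_{14},F_{18}$ can be chosen to have order at least $2$, see \cite[Example 4.3]{Y14}. Put $q_n(y)=[t^2]F_n(e+ty)$. For $j=5,7,9$, the only basic degree divisible by $j$ is $2j$. Let $J$ be the set of those $j\in\{5,7,9\}$ for which $e+y_j$ is not nilpotent for some $y_j\in\m\cap\g(2-2j)$. By \eqref{eq:kazh}, on the span of these $y_j$ the forms $q_{10},q_{14},q_{18}$ are proportional to $t_5^2$, $t_7^2+\text{const}\cdot t_5t_9$ and $t_9^2$. Hence $\hot(e)\ge|J|$.

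The subalgebra $\es$ is $\sll_8$ or $\GR E6\oplus\bbk$. The triples (V,\,V,\,VII) and (V,\,V,\,V) provide $\sigma_2$-stable subalgebras $\g'\simeq\sll_8$ such that $\g'\cap\es=\spp_8$ for either $\es$, or $\g'\cap\es=\so_8$ for $\es=\sll_8$. If $e\in\g'\cap\es$, then the even powers of $f$ in $\g'$ lie in $\m$. So $J$ contains each of $5$ and $7$ that does not exceed $\lb_1$.

Let $\es=\sll_8$. The orbits with $\cod(e)=0,1,2$ are $(8),(7,1),(6,2)$. They meet $\spp_8,\so_8,\spp_8$, respectively. This gives $5,7\in J$ for the first two, and $5\in J$ for the third. For the orbit $(8)$, the cyclic element of $\GR E7$ shows that $9\in J$ as well.

Let $\es=\GR E6\oplus\bbk$. The orbits with $\cod(e)=0,1,2$ are $\GR E6$, $\GR E6(a_1)$, $\GR D5$. The second contains the regular nilpotent elements of $\spp_8$, so $5,7\in J$. For the third, the cyclic element of $\GR D6\supset\GR D5$ gives $5\in J$.

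It remains to treat $e=E_{\alpha_1}+\dots+E_{\alpha_6}$. It is principal in $\GR F4\subset\GR E6$, and the centraliser of $\GR F4$ in $\g$ is $\sll_2$. Each of the spaces $\g^f\cap\g(-i)$, $i=0,8,16$, is the adjoint module of this $\sll_2$. It meets $\m$ in the two nonzero weight spaces, with coordinates $b_i,c_i$. The forms $q_n$ on $\g$ are $\sll_2$-invariant and have $[\g,e]$ in their kernels. By \eqref{eq:kazh}, their restrictions to these six coordinates are
\[
 q_{18}=\gamma_1b_{16}c_{16},\quad q_{14}=\gamma_2(b_{16}c_8+b_8c_{16}),\quad q_{10}=\gamma_3(b_{16}c_0+b_0c_{16})+\gamma_4b_8c_8 .
\]
If all $\gamma_i$ are nonzero, then the common zero set has codimension $3$, as required.

The differential $dF_n(e+tE_{\alpha_7})$ is a combination of root vectors of height $n-1$. These roots contain $\alpha_7$ with coefficient $0$ or $1$, so the differential is affine in $t$. It vanishes at $t=0$. It does not vanish at $t=1$, because $e+E_{\alpha_7}$ is regular \cite{Ko63}. So $E_{\alpha_7}\in\g^f\cap\g(-16)$ is not in the kernel of $q_n$, and $\gamma_1\gamma_2\gamma_3\ne0$. Finally, for $0\ne y\in\es^f\cap\g(-8)$, the element $e+y$ lies in Kostant's slice for $\GR E6$ and is not nilpotent. So $q_{10}(y)\ne0$, and $\gamma_4\ne0$.

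\subsection{Type {\sf F\,II}}
Here $k=3$, $\es=\spp_6\oplus\sll_2$, and $\g_{10}=\bbk^4\otimes\bbk^2\subset\spp_6$. The nilpotent orbits in $\g_{10}$ have partitions $(3,3)$, $(2,2,1,1)$, $(1^6)$ and dimensions $7,5,0$.

Take the standard coordinates $(\esi_1,\dots,\esi_4)=(c,a_1,a_2,a_3)$ on $\de$, and put $p_n=\frac14\sum\beta^n$, the sum being over the long roots. Set
\[
 F_2=\textstyle\sum\esi_i^2,\qquad F_6=p_6-3F_2^3,\qquad F_8=p_8-3F_2^4-\frac83F_2F_6 .
\]
Then $F_6^\bullet=6c^4\sum a_i^2$ and $F_8^\bullet=c^4\bigl(30\sum a_i^4+\text{const}\cdot(\sum a_i^2)^2\bigr)$. So we can subtract from $p_{12}$ a combination of $F_2^6,F_2^3F_6,F_6^2,F_2^2F_8$ to obtain $F_{12}$ of order at least $6$. At the point $(1,\sqrt{-1},0,0)$ we have $F_2=F_6=0$, $F_8=20$ and $F_{12}=-60$. In particular, these are basic invariants. We use $(d_i)=(2,4,6)$, and write $q_n$ for the polynomial \eqref{eq:eqs} obtained from $F_n$.

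Let the summand $\sll_2$ of $\es$ correspond to the root $\esi_1+\esi_2$ of some Cartan subalgebra of $\es$. Then $e'=E_{\esi_3}$ has partition $(2,2,1,1)$, and $y'=E_{\esi_1-\esi_3}+E_{-\esi_1-\esi_3}$ lies in $\m\cap\g(-2)$. The cyclic element $e'+y'$ of $\GR B2$ is conjugate to a nonzero multiple of $(1,\sqrt{-1},0,0)$. By \eqref{eq:kazh}, $q_6=0$ and $q_8q_{12}\ne0$ at $(e',y')$. So $\hot(e')\ge1$, which is enough for this orbit.

This also gives a point of $V$ at which $F_2^\bullet=q_6=0$ and $q_8q_{12}\ne0$. A component of $\{F_2^\bullet=q_6=0\}$ through that point has codimension at most $2$, while the smaller orbits account for a subset of codimension $3$ in $V$. Hence
\begin{equation}\label{eq:exists}
 \text{\it for $e$ of type $(3,3)$ there is $y$ with $q_6(y)=0$ and $q_8(y)q_{12}(y)\ne0$.}
\end{equation}

Let $e$ have type $(3,3)$. The $q_n$ are invariant under translations by $[e,\m]$, so we may work in $\m^f$. The reductive centraliser of $e$ in $\es$ is the Lie algebra of $H=SL_2\times SL_2$. Since $\m=\bigwedge^3_0\bbk^6\otimes\bbk^2$, we have $\m^f=U\oplus U'$, where
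\[
 U=\bbk^2\otimes\bbk^2\subset\g(-4),\qquad U'=\mathrm{Sym}^3\bbk^2\otimes\bbk^2\subset\g(0).
\]
By \eqref{eq:kazh}, the bi-degrees of $q_6,q_8,q_{12}$ on $U\oplus U'$ are $(2,0),(2,2),(3,3)$.

The element $e$ is regular in a Levi subalgebra with semisimple part $\sll_3$. So $e+v$ is not nilpotent for some $v\in\g(-4)$. As $F_{12}(e+tv)$ is a multiple of $t^4$ and is $O(t^6)$, it vanishes. Hence $q_6(v)\ne0$. Now $\g(-4)$ is the simple $7$-dimensional module of the reductive centraliser $\GR G2$ of $e$ in $\g$. So $q_6$ is non-degenerate on it, and cannot vanish on the $4$-dimensional subspace $U$. Thus $q_6|_U$ is a nonzero multiple of the determinant.

The subspace $U'$ has codimension $4$ in $\m^f$, and the tensors of rank one in $U$ form a single $H$-orbit. So it remains to show that $q_8(v,{\cdot}\,)$ and $q_{12}(v,{\cdot}\,)$ are coprime on $U'$ when $v\in U$ is a highest vector. Both are nonzero by \eqref{eq:exists}. They are invariant under the connected group $H_v$, which is generated by a maximal unipotent subgroup and the torus $\{(t,t^{-1})\}$. Up to a scalar, there is only one $H_v$-semi-invariant linear form $\zeta$ on $U'$, and its weight is nonzero. A common factor would force the quadric to be a multiple of $\zeta^2$, or the cubic to be a multiple of $\zeta$ times the quadric. Both contradict invariance. Hence $\hot(e)=3$.

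This completes the proof of Theorem~\ref{thm:flat}.\qed

\section{A restriction theorem and the bad decompositions}\label{sect5}

\noindent
Let $\Omega$ be the set of points of $\ce$ that lie on at most one of the hyperplanes $\ker\alpha$, $\alpha\in\Sigma$. Put
\[
 \cb=\bigcap_{x\in\Omega}\ca^x\subset\bbk[\de].
\]
Only finitely many distinct algebras occur in this intersection. The algebra $\cb$ depends only on $W$ and the subspace $\ce\subset\de$.

\begin{thm}\label{thm:res}
For every quaternionic decomposition, restriction to $\de$ is an isomorphism of $\bbk[V]^K$ onto $\cb^\Gamma$.
\end{thm}
\begin{proof}
For $x\in\Omega$, the centraliser $\g^x$ is a graded subalgebra that contains $\de$ and has little Weyl group $W_x$. Its semisimple part has $r\le1$, so it has no bad summand. By Theorem~\ref{thm:flat} and Proposition~\ref{prop:flat}, its algebra of invariants lies in $\ca^x$. Restricting the elements of $A$ to $V\cap\g^x$, we see that $A\subset\cb^\Gamma$.

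Conversely, let $f\in\cb^\Gamma$. By Lemma~\ref{lm:local}, the ideal $\{g\in\bbk[\ce]\mid gf\in\ca\}$ has no zeros in $\Omega$. So it contains nonzero elements $g_1,g_2$ of $\bar S:=\bbk[\ce]^{\bar\Gamma}$ that are coprime in $\bbk[\ce]$. They are also coprime in $\bbk[\g_{10}]$, because the quotient morphism of $\g_{10}$ is equidimensional. Averaging over $\Gamma$, we get
\begin{equation}\label{eq:two}
 g_1f,\ g_2f\in S\cdot\gr R\subset A .
\end{equation}
Thus $f$ is the restriction of an invariant rational function on $V$ that has the two coprime denominators $g_1$ and $g_2$. This function is regular, and $f\in A$.
\end{proof}

\begin{thm}\label{thm:F4}
If $(\Phi,\Phi_0)=(\GR F4,\GR B2)$, then
\[
 \bbk[V]^K\simeq\bbk[f,u,X,Y,Y']\big/\bigl(X^2-uY-(f^2-u)Y'\bigr),
\]
where the generators have degrees $2,4,10,16,16$. This algebra is not polynomial.
\end{thm}
\begin{proof}
Let $c_1,c_2,a_1,a_2$ be standard coordinates for $\GR F4$, with $\ce=\{a_1=a_2=0\}$. In all four cases the symmetric pair $(\g^{\sigma_2},\g_{00})$ has root system $\GR{BC}2$. So $\Gamma=W(\GR B2)\times W(\GR B2)$. Put
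\begin{gather*}
 f=c_1^2+c_2^2,\qquad u=4c_1^2c_2^2,\qquad u'=f^2-u=(c_1^2-c_2^2)^2,\\
 g=a_1^2+a_2^2,\qquad v=4a_1^2a_2^2,\qquad v'=g^2-v=(a_1^2-a_2^2)^2 .
\end{gather*}
Then $S=\bbk[f,u]$, and $\Omega=\ce\setminus\{0\}$. For generic $x$ we have $\ca^x=\bbk[\ce][g,v]$. On the line $c_i=0$, the group $W_x$ is of type $\GR B3$ and $\ca^x=\bbk[\ce][c_i^2g,\,c_i^2v]$. On the line $c':=c_1\pm c_2=0$, it is of type $\GR C3$ and $\ca^x=\bbk[\ce][c'^2g,\,c'^2v']$. Set
\[
 X=uu'g,\qquad Y=uu'^2v,\qquad Y'=u^2u'v' .
\]
Then $X^2=uY+u'Y'$. The algebra $C=\bbk[\ce][X,Y,Y']$ is a free $\bbk[\ce]$-module with basis $X^\epsilon Y^iY'^j$, $\epsilon=0,1$. For each $x\ne0$, it is contained in $\ca^x$ and has the same localisation at $x$. A free module is the intersection of its localisations at the nonzero points, so $\cb=C$. By Theorem~\ref{thm:res}, $A=S[X,Y,Y']$. The defining relation has no linear term, so the hypersurface is singular at the origin.
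\end{proof}

\begin{prop}\label{prop:E}
Let $\g$ be simple and bad, with $\Phi$ of type $\mathbf E$. Let $\bar A$ be the algebra of coadjoint invariants of the $\BZ_2$-contraction of $\g$ defined by $\sigma_3$. Then $A\simeq S\otimes_{\bar S}\bar A$, and $A$ is a free $\bar A$-module.
\end{prop}
\begin{proof}
By (P3), the two decompositions have the same $\de$, $\ce$ and $W$. For the coadjoint one, $\bar\Gamma$ plays the role of $\Gamma$, and $\bar S$ that of $S$. So $\bar A=\cb^{\bar\Gamma}\subset\cb^\Gamma=A$.

The polynomial algebra $S$ is free over the polynomial algebra $\bar S$. Let $h_1,\dots,h_n$ be a homogeneous basis, where $n=[\bar\Gamma:\Gamma]$. By Galois theory it is also a basis of $\bbk(\de)^\Gamma$ over $\bbk(\de)^{\bar\Gamma}$. Write $f\in A$ as $\sum h_jf_j$ with $f_j\in\bbk(\de)^{\bar\Gamma}$. By \eqref{eq:two}, both $g_1f_j$ and $g_2f_j$ lie in $\bar A$. As in the proof of Theorem~\ref{thm:res}, it follows that $f_j\in\bar A$.
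\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:flat} and Proposition~\ref{prop:flat}, (v) implies (iii), and (iii) implies (i), (ii), (iv) and the description of the generators.

If a graded polynomial algebra is a free module over a graded subalgebra, then the subalgebra is polynomial, by faithfully flat descent of regularity. This gives (ii)$\Rightarrow$(i). It also shows that (i) and (iv) pass to the indecomposable summands. So it remains to disprove (i) and (iv) for a bad decomposition.

Condition (i) fails by (PY) in the coadjoint cases, by (PY) and Proposition~\ref{prop:E} in the other cases of type $\mathbf E$, and by Theorem~\ref{thm:F4} in type $\GR F4$.

By Lemma~\ref{lm:roots}(iii), $\bar S$ is the normalisation of $R|_\ce$. So (iv) would imply that $R|_\ce=\bar S$. But in the five rows of Table~\ref{tab:bad}, the algebra $\bar S$ has a basic invariant of degree $4,3,4,6,4$, respectively, and $R$ has no basic invariant of that degree.
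\end{proof}

\section{Observations and problems}\label{sect6}

\noindent
We first settle the two points left open in \cite[Remark 5.5]{P13}.

\begin{cor}\label{cor:old}
Suppose that $\g_{10}$ contains $G_{0\star}$-regular semisimple elements. Let $F_1,\dots,F_k$ be basic invariants that generate the ideal of $\ce$ in $R$. Then their differentials are linearly independent at every $G_{00}$-regular nilpotent element $e\in\g_{10}$. Consequently,
\[
 \bbk[V]^{N_{01}}=\bbk[\g_{10}][F_1^\bullet,\dots,F_k^\bullet]\quad\text{and}\quad\bbk[V]^K=S[F_1^\bullet,\dots,F_k^\bullet]
\]
are polynomial algebras. Moreover, the quotient morphism of $V$ by $K$ is equidimensional.
\end{cor}
\begin{proof}
Here $\Phi_0=\varnothing$, so the decomposition is flat. The span of the differentials at $e$ does not depend on the generators of the ideal. So we may use the invariants of Proposition~\ref{prop:flat}, which have order $1$ because $W_0$ is trivial. The null-cone has codimension $m$ and $\cod(e)=0$. Hence the $k$ linear forms $(dF_i)_e$ on $\g_{11}$ are independent. The formulae now follow from \cite[Theorem 5.4(ii)]{P13}, and the last assertion from the Main Theorem.
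\end{proof}

It was conjectured in \cite{P07b} that, for the coadjoint representation of a $\BZ_2$-contraction, the algebra of invariants is polynomial and the quotient morphism is equidimensional. The Main Theorem shows that the second property holds whenever the first one does.

For the first four rows of Table~\ref{tab:bad}, Theorem~\ref{thm:res} describes $A$ as an intersection of explicit algebras, but we do not give generators. Also, our proof of Theorem~\ref{thm:flat} depends on the classification.

\begin{quest}
Is there a case-free proof that condition (iv) of the Main Theorem implies condition (iii)?
\end{quest}

\end{document}
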